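\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}

\title{Nonvanishing and growth of the connection coefficients\\ of the double coset algebra in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The connection coefficients of the double coset algebra of the hyperoctahedral group count locally orientable hypermaps with three prescribed degree distributions. Morales and Vassilieva evaluated their generating series when one of the three partitions is $(n)$. Here all three partitions of $n$ are arbitrary. We prove that if the Euler genus $G$ forced by the partitions is at least $\eps n$, then the number of rooted connected non-orientable hypermaps is $n^{G+o(n)}$. In particular such hypermaps exist and the connection coefficient is nonzero. This proves, in every genus proportional to the size, a conjecture of Boros, Gurvich, Milani\v c and Vi\v ci\v c on the degree sequences of dual graphs. The proof glues coverings of two fixed hypermaps. One carries most of the vertices, and the other absorbs whatever is left.
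\end{abstract}

\section{Introduction}

For a partition $\la\vdash n$, let $\ell(\la)$ be its number of parts, and write $k^m$ for $m$ parts equal to $k$. The double cosets $K_\la$ of the hyperoctahedral group $B_n$ in $S_{2n}$ are indexed by the partitions of $n$. Identifying each double coset with the sum of its elements, the {\bf connection coefficients} are defined by
\[
K_\la K_\mu=\sum_{\nu\vdash n} b^\nu_{\la,\mu}K_\nu .
\]
Up to normalization, $b^\nu_{\la,\mu}$ counts the possibly disconnected {\bf locally orientable hypermaps} whose white vertices, black vertices and faces have degrees $\la$, $\mu$ and $\nu$. A connected hypermap of this type lies on a surface of {\bf Euler genus}
\[
G=n+2-\ell(\la)-\ell(\mu)-\ell(\nu).
\]
Let $N^\nu_{\la,\mu}$ be the number of rooted, connected, {\bf non-orientable} hypermaps of this type. It vanishes unless $G\ge1$. Our main result says that, up to a margin $o(n)$, this is the only obstruction, and that $G$ also determines the order of growth.

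\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ with the following property. If $n\ge n_0$ and $\la,\mu,\nu\vdash n$ satisfy $G\ge\eps n$, then
\[
n^{G-\eps n}\ \le\ N^\nu_{\la,\mu}\ \le\ n^{G+\eps n}.
\]
In particular, there is a connected non-orientable hypermap of type $(\la,\mu,\nu)$.
\end{theorem}

Nothing is assumed about the sizes of the parts, their common divisors, or the parity of $G$.

\begin{corollary}\label{cor:b}
For every $\eps>0$ and all large $n$, we have $b^\nu_{\la,\mu}>0$ whenever
\[
\ell(\la)+\ell(\mu)+\ell(\nu)\le(1-\eps)n .
\]
\end{corollary}

The constant $1$ is optimal. A hypermap with one face is connected, so $b^{(n)}_{\la,\mu}=0$ as soon as $\ell(\la)+\ell(\mu)>n+1$. Taking $\mu=2^m$ in Theorem \ref{thm:main} gives a statement on ordinary maps, with loops and multiple edges allowed.

\begin{corollary}\label{cor:maps}
For every $\eps>0$ and all large $m$, let $(d_1,\dots,d_V)$ and $(t_1,\dots,t_F)$ be sequences of positive integers with sum $2m$, such that $\chi=V-m+F\le-\eps m$. Then they are the vertex degrees and the face degrees of a map on the non-orientable surface of Euler characteristic $\chi$.
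\end{corollary}

\begin{remark}[what is not proved]
Boros, Gurvich, Milani\v c and Vi\v ci\v c \cite{BGMV} conjecture that a map with these degrees exists, on some surface, whenever $\chi\le0$. We do not reach the range $G=o(n)$, and our $n_0$ is not explicit. We also do not prove the positivity conjectures of Goulden and Jackson recalled below.
\end{remark}

\subsection{Background on the coefficients $b^\nu_{\la,\mu}$}

Hanlon, Stanley and Stembridge \cite{HSS} showed that the $b^\nu_{\la,\mu}$ give the spectral moments of the matrix $XUYU^T$, where $U$ is real Gaussian and $X,Y$ are fixed symmetric matrices. The interpretation by hypermaps is due to Goulden and Jackson \cite{GJ1}. Morales and Vassilieva \cite{MV} used it to evaluate the generating series bijectively for $\nu=(n)$. For general $\nu$ the coefficients are signed sums of zonal spherical functions, from which it is hard to see even which of them vanish.

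Goulden and Jackson \cite{GJ2} also defined, through Jack symmetric functions, polynomials $h^\nu_{\la,\mu}(b)$ that count the rooted orientable hypermaps at $b=0$ and all rooted hypermaps at $b=1$. Thus
\[
N^\nu_{\la,\mu}=h^\nu_{\la,\mu}(1)-h^\nu_{\la,\mu}(0).
\]
Their $b$-conjecture asserts that these polynomials have nonnegative integer coefficients. Positivity is known when only two of the three partitions are recorded \cite{CD}; see \cite{Moz} for its present status.

For orientable hypermaps, deciding which types occur is the Hurwitz existence problem with three branch points. It is solved when one partition has one part \cite{EKS} or two parts \cite{BP}, and character estimates \cite{LiS,LaS} treat types with few small parts. Song, Wen and Zhang \cite{SWZ} recently solved it when $n$ is prime. Their preprint is an essential input here. Its algebraic method concerns holomorphic coverings, and so produces only orientable surfaces.

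Much less seems to be known for non-orientable hypermaps. Maps with constant vertex degree and constant face degree are treated in \cite{EEK}. Infinite families of exceptions on the sphere and the projective plane are given in \cite{BGMV}.

Our proof follows the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. We fix two hypermaps $P$ and $Q$ of prime size. The degree distribution of $P$ approximates the required one, and a covering of $P$ supplies most of the vertices. In $Q$ there are three vertices of degree $1$, above which a covering can have arbitrary degrees; these absorb all remaining parts. It then remains to join the two coverings, to correct the parity of $G$, and to assemble the very large parts. All three steps are done by non-orientable surgeries.

\section{Combinatorial formulation}

\subsection{Locally orientable hypermaps}

A {\bf hypermap} of {\bf size} $n$ is a triple $(f_1,f_2,f_3)$ of perfect pairings of a set of $2n$ {\bf flags}. For $\{i,j,k\}=\{1,2,3\}$, a {\bf vertex of colour $i$} is an orbit of $\langle f_j,f_k\rangle$. It is a cycle whose edges alternate between $f_j$ and $f_k$, and its {\bf degree} is half its length. The degrees in colour $i$ form a partition $\la^i\vdash n$, and $(\la^1,\la^2,\la^3)$ is the {\bf type}. The three colours stand for the white vertices, black vertices and faces of the introduction, and they play symmetric roles.

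The hypermap is {\bf connected} if the graph formed by the three pairings is connected, and {\bf orientable} if this graph is bipartite. A {\bf root} is a marked flag, and rooted hypermaps are counted up to isomorphism. By \cite{HSS,GJ1}, $b^\nu_{\la,\mu}/(2^nn!)$ is the number of ways to complete a fixed pair $(f_1,f_2)$ with degrees $\nu$ to a hypermap of type $(\la,\mu,\nu)$. Hence Theorem \ref{thm:main} implies Corollary \ref{cor:b}.

Let $T$ be a triangle with corners $1,2,3$. Take one copy of $T$ for each flag, and glue the copies $x$ and $f_ix$ along the side opposite to corner $i$. We obtain a closed surface with a {\bf folding map} onto $T$, and a vertex of degree $k$ lies on $2k$ triangles. Conversely, a closed surface with a map to $T$ that is locally isomorphic to a folding map defines a hypermap. We write $G(P)$ for the Euler genus of a connected hypermap $P$.

\subsection{Coverings}

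A covering of degree $d$ of a hypermap of size $n$, branched only over vertices, is a hypermap of size $dn$. If the branching type over a vertex of degree $k$ is $\kappa\vdash d$, the vertices above it have degrees $k\kappa_1,k\kappa_2,\dots$. We call a family of partitions $\kappa^1,\dots,\kappa^r\vdash d$ {\bf even} if $\sum_j(d-\ell(\kappa^j))$ is even. The next lemma is classical; see \cite{Hu,EKS}.

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be obtained by removing $r\ge0$ open discs from a closed connected surface of Euler genus $g_0$, which is orientable with $g_0\ge2$ or non-orientable with $g_0\ge3$. For every even family $\kappa^1,\dots,\kappa^r\vdash d$, there is a connected unbranched covering of $\Sigma$ of degree $d$ with these types over the boundary circles. There are at least $(d!)^{g_0-3}$ such coverings up to isomorphism.
\end{lemma}

\begin{proof}
The closed surface contains a handle. So $\pi_1\Sigma$ has generators $\alpha,\beta,c_1,\dots,c_{g_0-2}$ and boundary loops $\pi_1,\dots,\pi_r$, with one relation
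\[
\alpha\beta\alpha^{-1}\beta^{-1}=C\,\pi_1\cdots\pi_r ,
\]
where $C$ is a product of commutators or of squares of the $c_j$. Send $\pi_j$ to a permutation of type $\kappa^j$, and send the $c_j$ to arbitrary elements of $S_d$. The right-hand side becomes an even permutation, which is a product of two $d$-cycles \cite{Be}. Any two $d$-cycles are conjugate, so the relation has a solution in which $\alpha$ is a $d$-cycle. This gives $(d!)^{g_0-2}$ transitive representations, and each has at most $d!$ conjugates.
\end{proof}

We will fill the boundary circles of such coverings with branched coverings of discs.

\subsection{Ports}

\begin{definition}
A {\bf port} of colour $i$ is a pair of flags $\{x,f_ix\}$ that lie in two different vertices of colour $i$. These vertices are the {\bf ends} of the port, and the sum of their degrees is its {\bf weight}.
\end{definition}

In a connected hypermap with at least two vertices of colour $i$, each of them is an end of some port. The following operation is a variant of the regluings used by Edmonds \cite{Ed}.

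\begin{lemma}\label{lem:port}
Take $m\ge1$ ports of the same colour with $2m$ distinct ends. One can change one pairing, only at pairs that meet these ports, so that the following hold.
\begin{enumerate}
\item[(i)] The $2m$ ends merge into a single vertex, and the other vertices of that colour are unchanged.
\item[(ii)] In the other two colours there is a degree-preserving bijection between old and new vertices. A port of one of these colours that is disjoint from the $m$ ports remains a port, with corresponding ends.
\item[(iii)] Flags that were in the same component remain so, and the component of the merged vertex is non-orientable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the ports have colour $3$, and write them as $\{x_j,y_j\}$. Let $\tau$ be the cycle $(x_1\cdots x_m\,y_1\cdots y_m)$. It commutes with $f_3$, since $f_3$ agrees with $\tau^m$ on its support. Replace $f_1$ by $\tau f_1\tau^{-1}$.

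Each end contains exactly one flag $z$ of the support. Removing the pair $\{z,f_1z\}$ turns this end into a path of odd length from $z$ to $f_1z$. The new pairing joins $f_1z$ to $\tau z$. The $2m$ paths therefore form one cycle, which proves (i).

The vertices of colour $1$ are unchanged, and the new vertices of colour $2$ are the images of the old ones under $\tau$. This proves (ii).

The components are determined by $f_3$ and by the vertices of colour $3$, which have only been merged. In the new cycle, the walk from $z$ to $\tau z$ has even length. So $x_1$ is joined to $y_1=\tau^mx_1$ by a walk of even length, and the pair $\{x_1,y_1\}$ closes an odd cycle. This proves (iii).
\end{proof}

\begin{example}
A double edge on the sphere has type $(2,2,1^2)$. Merging its two faces gives the hypermap of type $(2,2,2)$ on the projective plane.
\end{example}

\subsection{Base hypermaps}

We use the following result, stated for three branch points.

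\begin{theorem}[Song, Wen and Zhang {\cite[Thm.~1.1]{SWZ}}]\label{thm:prime}
Let $p$ be prime and let $\la^1,\la^2,\la^3\vdash p$ be different from $1^p$. If $\sum_i\ell(\la^i)-p$ is even and at most $2$, there is a connected orientable hypermap of type $(\la^1,\la^2,\la^3)$.
\end{theorem}

A {\bf distribution} $w=(w_1,w_2,w_3)$ is a triple of probability measures on $\{1,2,\dots\}\cup\{\infty\}$. Put
\[
\|w\|=\sum_{i=1}^3\sum_k \frac{w_i(k)}k,\qquad\text{where } \frac1\infty=0 .
\]
Colour $i$ is {\bf long} if $w_i(\infty)>0$, and {\bf short} otherwise.

\begin{lemma}\label{lem:base}
Let $w$ be a finitely supported distribution with $\|w\|<1$. For infinitely many primes $p$ there is a connected hypermap $P$ of size $p$, with $G(P)=(1-\|w\|)p+O(1)$, whose vertices of colour $i$ are:
\begin{itemize}
\item for each finite $k$ in the support of $w_i$, some vertices of degree $k$, with total degree $w_i(k)p+O(1)$;
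\item if $i$ is long, one {\bf hub} of degree $w_i(\infty)p+O(1)$;
\item if $i$ is short or $w_i(\infty)=1$, one {\bf marked vertex} of degree $1$.
\end{itemize}
If all colours are short, $P$ is orientable. The constants in $O(1)$ depend only on $w$.
\end{lemma}

\begin{proof}
Let $D$ be twice the product of all finite integers in the three supports. By Dirichlet's theorem there are arbitrarily large primes $p\equiv1\pmod D$. Give each finite degree $k$ in the support of $w_i$ a total that is a multiple of $D$ and equals $w_i(k)p+O(1)$. Each such degree then occurs an even number of times.

In a short colour, choose these totals with sum $p-1$ and add a part $1$. If $0<w_i(\infty)<1$, complete the partition with one large part. If $w_i(\infty)=1$, use the partition $(p-2,1,1)$.

All three partitions have odd length, and their lengths add up to $\|w\|p+O(1)$. So Theorem \ref{thm:prime} applies for large $p$. Finally, in each colour with $w_i(\infty)=1$, use Lemma \ref{lem:port} to merge the large vertex with one of the two others.
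\end{proof}

\subsection{Reformulation of the main theorem}

The upper bound in Theorem \ref{thm:main} is standard.

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that the number of rooted connected hypermaps of size $n$ and Euler genus $G$ is at most $C^nn^G$.
\end{lemma}

\begin{proof}
View the hypermap as a bipartite map with $n$ edges, and delete the edges dual to a spanning tree of the dual graph. What remains has one face, so it consists of a spanning tree and $G\le n$ further edges. It is described by a plane tree with $2G$ dangling half-edges, a pairing of these half-edges, and a choice of twisted pairs. There are $e^{O(n)}$ such trees, and $(2G-1)!!\,2^G\le(4n)^G$ pairings with twists. The deleted edges are non-crossing chords of the unique face. These chords, the root and the colouring can be chosen in $e^{O(n)}$ ways.
\end{proof}

Consider now a sequence of types $(\la^1,\la^2,\la^3)$ of sizes $n\to\infty$. Say that it {\bf converges} to a distribution $\rho$ if, for every $i$ and every finite $k$, the parts of $\la^i$ equal to $k$ have total $(\rho_i(k)+o(1))n$. Every sequence has a convergent subsequence. Since at most $n/K$ parts of a partition of $n$ exceed $K$, convergence implies $G/n\to1-\|\rho\|$.

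\begin{theorem}\label{thm:seq}
Let a sequence of types converge to $\rho$, and suppose that $g=1-\|\rho\|>0$. If $0<\delta<g$, then for all large $n$ there are at least $n^{(g-\delta)n}$ non-isomorphic connected non-orientable hypermaps of the given type.
\end{theorem}

This implies Theorem \ref{thm:main}. If its lower bound failed for arbitrarily large $n$, a convergent subsequence of counterexamples would have $g\ge\eps$, and would contradict Theorem \ref{thm:seq} with $\delta=\eps/2$. The next two sections prove Theorem \ref{thm:seq}. From now on, long and short refer to $\rho$.

\section{Construction of the hypermaps}

\subsection{The two bases}\label{sec:bases}

If $i$ is long, put $a_i=\infty$. If $i$ is short, choose a finite $a_i$ with $\rho_i(a_i)>0$ and $1/a_i\le\sum_k\rho_i(k)/k$. Then $\sum_i1/a_i\le1-g<1$, so every $a_i$ is at least $2$. Put $M=2\prod_{i\text{ short}}a_i$.

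Apply Lemma \ref{lem:base} to the point masses at $a_1,a_2,a_3$. We get the {\bf absorbing base} $Q$, of prime size $q>5M$, with $G(Q)\ge4$. It has a marked vertex in every colour. Its other vertices have degree $a_i$ in a short colour, and consist of one hub of degree $q-1$ in a long colour.

Fix $\eta>0$ smaller than $\delta$ and than every $\rho_i(a_i)$. Write $[k=a_i]$ for the indicator of $k=a_i$, and define a distribution $\rho'$ by
\[
(1-\eta)\rho'_i(k)=\rho_i(k)-\eta\,[k=a_i].
\]
It satisfies $(1-\eta)(1-\|\rho'\|)\ge g-\eta>g-\delta$. In each $\rho'_i$, move to $a_i$ all the mass outside a large finite set, together with a small positive proportion of every other atom. If the total mass moved is small enough, we obtain a finitely supported distribution $w$, with the same long colours as $\rho$, such that $(1-\eta)(1-\|w\|)>g-\delta$ and
\[
(1-\eta)w_i(k)+\eta(1-1/q)[k=a_i]<\rho_i(k)\qquad(k\in\operatorname{supp}w_i).
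\]
For $k=a_i$, the room in this inequality comes from the term $\eta/q$. It is therefore important that $Q$ was chosen before $w$.

Let the {\bf main base} $P$, of prime size $p$, be given by Lemma \ref{lem:base} for $w$. In each long colour, choose a port of $P$ that has the hub as one end. The other end has degree $O(1)$. Give each vertex of $P$ a {\bf class} as follows:
\begin{itemize}
\item the ends of the chosen ports have class $\infty$;
\item the marked vertex of a short colour $i$ has class $a_i$;
\item the class of any other vertex is its degree.
\end{itemize}
Let $p_i(k)$ be the total degree of the vertices of colour $i$ and class $k$. Then $p_i(k)=w_i(k)p+O(1)$. We fix $p>q$ so large that
\begin{gather}
(1-\eta)\frac{p_i(k)}p+\eta\Bigl(1-\frac1q\Bigr)[k=a_i]<\rho_i(k)\qquad(k\in\operatorname{supp}w_i),\label{eq:room}\\
(1-\eta)\frac{G(P)-9}p>g-\delta.\label{eq:genus}
\end{gather}
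From now on $P$ and $Q$ are fixed, and asymptotic notation refers to $n\to\infty$.

Let $r\ge0$ be a constant, specified below. Since $q$ is coprime to $5Mp$, we can write
\begin{equation}\label{eq:n}
n=dp+eq+r,\qquad 5M\mid d,\qquad d=\frac{(1-\eta)n}p+O(1),\qquad e=\frac{\eta n}q+O(1).
\end{equation}
By \eqref{eq:room} there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:slack}
d\,p_i(k)+e(q-1)[k=a_i]\le(\rho_i(k)-c)n\qquad(k\in\operatorname{supp}w_i).
\end{equation}
We will use a covering of $P$ of degree $d$ and a covering of $Q$ of degree $e$.

\subsection{All colours are short}\label{sec:short}

Here $P$ and $Q$ are orientable, of genus at least $2$. Let $m_i=\max\operatorname{supp}w_i\ge a_i$. Since $\sum_i1/m_i<1$, we may take $T$ to be the hyperbolic triangle with angles $\pi/m_i$. Let $\Delta$ be its reflection group, acting on the hyperbolic plane $\HH$, and let $\Delta^+$ be the orientation-preserving subgroup.

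A hypermap now carries a hyperbolic cone metric, in which a vertex of colour $i$ and degree $k$ has angle $2\pi k/m_i$. Call the vertex {\bf regular} if $k=m_i$. All cone angles of $P$ and $Q$ are at most $2\pi$, and the marked vertices are not regular.

Let $\gamma$ be an oriented, two-sided, simple closed geodesic that meets only regular vertices. Developing a collar of $\gamma$ into $\HH$ identifies it, compatibly with the folding maps, with a collar of the closed geodesic of $\HH/\langle u\rangle$, for some hyperbolic element $u\in\Delta^+$. We say that $\gamma$ has {\bf holonomy} $u$. Cutting along $\gamma$ produces a left boundary $\gamma^+$ and a right boundary $\gamma^-$. A lift of degree $j$ of either boundary has holonomy $u^j$.

Any left boundary can be glued to any right boundary with the same holonomy. The folding maps match, so the result is again locally a hypermap, and all vertices on the seam are regular.

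\begin{lemma}\label{lem:geod}
Each of $P$ and $Q$ has a non-separating simple closed geodesic that meets only regular vertices.
\end{lemma}

\begin{proof}
Take a shortest loop that is nonzero in homology modulo $2$. It is simple, since otherwise it would split into two shorter loops, one of which is nonzero. It avoids the points of angle less than $2\pi$, since at such a point it would make an angle less than $\pi$ on one side and could be shortened. It is therefore a geodesic, and it does not separate.
\end{proof}

Call these geodesics $\gamma_P$ and $\gamma_Q$, and let $u_1$ and $u_2$ be their holonomies. Let $u_3\in\Delta^+$ be a hyperbolic element whose axis is the mirror of a reflection of $\Delta$. Such an element exists because mirrors project to closed geodesics in any closed surface covering $\HH/\Delta$.

We use Scott's theorem \cite{Sc} in the following form. Let $F$ be a closed surface, let $F_H\to F$ be the covering associated with a finitely generated subgroup $H$ of $\pi_1F$, and let $K\subset F_H$ be compact. Then $F_H\to F$ factors through a finite covering of $F$ in which $K$ embeds.

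\begin{lemma}\label{lem:connector}
There are an integer $s\ge1$ and a connected orientable hypermap $R$, with only regular vertices, that contains disjoint simple closed geodesics $\gamma_1,\gamma_2,\gamma_3$ of holonomies $u_1^s,u_2^s,u_3^s$ whose union does not separate $R$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a torsion-free subgroup of finite index in $\Delta^+$. For each $j$, choose a hyperbolic element $v_j\in\Delta^+$ whose axis crosses that of $u_j$. Conjugating each pair $(u_j,v_j)$ in $\Delta^+$, we may assume that the three quadruples of fixed points lie in three disjoint arcs of $\partial\HH$.

Take $s$ large, with all $u_j^s$ and $v_j^s$ in $\Gamma$. For each of these six elements, draw two lines perpendicular to its axis, symmetric about the crossing point, such that the element maps one line to the other. For large $s$, the twelve lines bound disjoint half-planes, each of which meets only one of the six axes. The six elements thus generate a Schottky group $H\subset\Gamma$.

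In $\HH/H$ the axes of the $u_j$ project to disjoint simple closed geodesics $\gamma_j$. The axis of $v_j$ projects to a closed curve that crosses $\gamma_j$ once and misses the other two. By Scott's theorem, a compact neighbourhood of these six curves embeds in a finite covering $R$ of $\HH/\Gamma$. The three crossing curves show that $\gamma_1\cup\gamma_2\cup\gamma_3$ does not separate $R$.
\end{proof}

Let $r$ in \eqref{eq:n} be twice the size of $R$. We set aside from $\la^i$ the following parts:
\begin{itemize}
\item $d$ copies of the degree of each unmarked vertex of colour $i$ in $P$, and $d/a_i$ further parts $a_i$;
\item $e$ copies of the degree of each unmarked vertex of colour $i$ in $Q$;
\item two copies of the degree of each vertex of colour $i$ in $R$.
\end{itemize}
By \eqref{eq:slack}, $\la^i$ contains all these parts when $n$ is large. Their total is $dp+e(q-1)+r=n-e$, so the remaining parts form a partition $\kappa^i\vdash e$. We speak of the {\bf even case} or the {\bf odd case} according to whether the family $\kappa^1,\kappa^2,\kappa^3$ is even. We now build three connected surfaces with boundary.

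\medskip\noindent{\bf The main piece.}
Cut $P$ along $\gamma_P$. Let $X$ be a connected covering of degree $d$, with type $a_i^{d/a_i}$ over the marked vertex of colour $i$, and type $(s,s,1^{d-2s})$ over both boundaries. The family is even because $2a_i\mid d$, so Lemma \ref{lem:cover} applies.

\medskip\noindent{\bf The absorbing piece.}
Cut $Q$ along $\gamma_Q$. Let $Y$ be a connected covering of degree $e$, with type $\kappa^i$ over the marked vertex of colour $i$, and type $(s,s,1^{e-2s})$ over $\gamma_Q^-$. Over $\gamma_Q^+$, take the type $(s,s,1^{e-2s})$ in the even case and $(2s,1^{e-2s})$ in the odd case. In both cases the whole family is even, and Lemma \ref{lem:cover} applies.

\medskip\noindent{\bf The connecting piece.}
Cut $R$ along $\gamma_1,\gamma_2,\gamma_3$. Take a double covering that is nontrivial over exactly two of the six boundary circles: over $\gamma_3^+$ and $\gamma_3^-$ in the even case, and over $\gamma_3^+$ and $\gamma_2^-$ in the odd case. It exists because the number of nontrivial circles is even, and it is connected.

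The circles $\gamma_3^\pm$ lie along a mirror, so they consist of sides of triangles. Identify the two points above each point of $\gamma_3^+$, and do the same for $\gamma_3^-$. This glues triangles along corresponding sides, and joins vertices of angle $\pi$ in pairs into regular vertices. Call the result $R'$. It contains a M\"obius band, because the covering is nontrivial over $\gamma_3^+$.

\medskip
In each of $X$ and $Y$, glue the left boundaries of degree $1$ to the right boundaries of degree $1$. The remaining boundaries of $X$ are two left and two right circles of holonomy $u_1^s$. They match the circles of $R'$ above $\gamma_1^-$ and $\gamma_1^+$. In both parity cases, the remaining boundaries of $Y$ match the circles of $R'$ above $\gamma_2^-$ and $\gamma_2^+$. Gluing them gives a closed, connected, non-orientable hypermap $Z$.

The cuts split only regular vertices, and the gluings reassemble the halves into regular vertices. The degrees of $Z$ are therefore the parts set aside, together with the parts of $\kappa^i$ above the marked vertices of $Q$. So $Z$ has type $(\la^1,\la^2,\la^3)$.

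\subsection{Some colour is long}\label{sec:long}

Here we take $r=0$ in \eqref{eq:n}. The large parts will be assembled from ports by Lemma \ref{lem:port}. For this we need ports of different colours to be disjoint.

\begin{lemma}\label{lem:module}
There is a connected covering $W\to P$ of degree $5M$ with $M$ selected ports of weight $5p_i(\infty)$ in each long colour $i$, such that:
\begin{enumerate}
\item[(i)] the selected ports are pairwise disjoint and have pairwise distinct ends;
\item[(ii)] every vertex that is not one of these ends lies above a vertex of some finite class $k$, and has degree $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take a connected covering of degree $M$, branched only over the marked vertices of the short colours, with types $a_i^{M/a_i}$. The chosen port of each long colour lifts to $M$ ports with $2M$ distinct ends. Next take a connected covering of degree $5$, with type $(5)$ over all these ends and unbranched elsewhere. Both coverings exist by Lemma \ref{lem:cover}.

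Each port of the first covering now has five lifts, all with the same two ends. Select one lift of each port, one port at a time. Each of the two flags of a port lies in at most two other ports, one for each other colour. So earlier selections exclude at most four of the five lifts.
\end{proof}

\begin{lemma}\label{lem:disjoint}
In $Q$ one can choose, in each long colour, a port joining the marked vertex to the hub, so that these ports are pairwise disjoint.
\end{lemma}

\begin{proof}
For a long colour $i$, let $U_i$ be the set of the two flags of the marked vertex, and let $E_i=f_i(U_i)$. The two pairings other than $f_i$ agree on $U_i$. A flag on which all three pairings agree would lie in a component of size $1$. Hence $E_i$ lies in the hub, and the sets $U_i$ are disjoint. For $j\ne i$ the set $U_j$ is stable under $f_i$, so it is also disjoint from $E_i$.

It thus suffices to choose distinct representatives of the two-element sets $E_i$. This is possible unless all three colours are long and $E_1=E_2=E_3$. In that case the eight flags of $U_1\cup U_2\cup U_3\cup E_1$ would form a component, contradicting $q>4$.
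\end{proof}

\noindent{\bf The main piece.}
Let $X\to W$ be a connected unbranched covering of degree $d/(5M)$. In each long colour $i$, the selected ports lift to $d/5$ ports of weight $h_i=5p_i(\infty)$. All these ports are disjoint and have distinct ends. The other vertices of colour $i$ and degree $k$ have total degree $d\,p_i(k)$.

Set aside from $\la^i$ the degrees of these other vertices. If $i$ is short, also set aside $e(q-1)/a_i$ parts $a_i$. This is possible by \eqref{eq:slack}. For a short colour, the remaining parts form a partition $\kappa^i\vdash e$.

\medskip\noindent{\bf Distributing the large parts.}
Let $i$ be long. Choose a threshold tending to infinity so slowly that the parts $L_1,\dots,L_m$ of $\la^i$ above it have total $(\rho_i(\infty)+o(1))n$. Then $1\le m=o(n)$, and for large $n$ none of these parts has been set aside. We claim that we can write
\begin{equation}\label{eq:split}
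L_j=x_jh_i+y_j(q-1)+z_j,\qquad \sum_jx_j=\frac d5,\qquad\sum_jy_j=e,
\end{equation}
with integers $x_j\ge0$, $y_j\ge2$ and $z_j\ge2$.

Start from $x_j=0$ and $y_j=2$. Add the remaining items, of sizes $h_i$ and $q-1$, one at a time, each to any part that keeps $z_j\ge2$. If this became impossible, every $z_j$ would be $O(1)$. The items already placed would then have total $\sum_jL_j-o(n)$. But all the items together have total $d\,p_i(\infty)+e(q-1)$, which is at most $(\rho_i(\infty)-c)n$ by \eqref{eq:slack}. This proves the claim.

Let $\kappa^i$ consist of $z_1,\dots,z_m$ and of the parts of $\la^i$ that are neither large nor set aside. Its total is $n-dp-e(q-1)=e$.

\medskip\noindent{\bf The absorbing piece.}
For a long colour $i$, join the marked vertex of $Q$ to the hub by an arc through the two triangles of the port of Lemma \ref{lem:disjoint}. These arcs are disjoint. Thicken them to disjoint discs, and add a small disc around the marked vertex of each short colour.

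Over the disc of a short colour, take the covering of degree $e$ with type $\kappa^i$ at the marked vertex.

Over the disc of a long colour, a covering is given by two arbitrary permutations of the $e$ lifts of the arc: the monodromy $\sigma_i$ at the hub and the monodromy $\sigma_i'$ at the marked vertex. Take $\sigma_i$ with cycles of lengths $y_1,\dots,y_m$, and choose one point in each cycle. Take $\sigma_i'$ of type $\kappa^i$, with the $j$-th chosen point in its cycle of length $z_j$. The lift of the port at this point has ends of degrees $y_j(q-1)$ and $z_j$. Call it the {\bf absorbing port} of $L_j$.

If the three boundary types obtained in this way do not form an even family, make one change in one long colour. Choose $\sigma_i'$ with $z_1$ replaced by two parts $z_1-1$ and $1$, where the first chosen point lies in the cycle of length $z_1-1$, and the new fixed point is a second point of the first cycle of $\sigma_i$. This is possible because $y_1,z_1\ge2$, and it changes the parity. The lift of the port at the fixed point is called the {\bf extra port}.

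By Lemma \ref{lem:cover}, the coverings of the three discs extend to a connected covering $Y\to Q$, unbranched outside the discs. The absorbing ports and the extra port are pairwise disjoint.

\medskip\noindent{\bf Merging.}
Start from the disjoint union of $X$ and $Y$. If there is an extra port, first merge its two ends by Lemma \ref{lem:port}. The absorbing port of each $L_j$ now has weight $y_j(q-1)+z_j$, and the absorbing ports have pairwise distinct ends.

In each long colour, distribute the $d/5$ ports of $X$ so that $L_j$ receives $x_j$ of them. Apply Lemma \ref{lem:port} to these $x_j$ ports together with the absorbing port of $L_j$. By \eqref{eq:split}, this creates a vertex of degree $L_j$. Do this for one large part after another. Since all the ports are disjoint, parts (i) and (ii) of the lemma show that each step preserves the unused ports, their weights, and the degrees of all other vertices.

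The resulting hypermap $Z$ has type $(\la^1,\la^2,\la^3)$. It is connected, because $X$ and $Y$ are connected and some $x_j$ is positive. It is non-orientable by Lemma \ref{lem:port}(iii), applied to the last step.

\section{Proof of the lower bound}

The construction works for every choice of the main piece $X$. We count these choices, and then bound the number of them that give the same hypermap $Z$.

\subsection{Number of coverings}

Suppose first that all colours are short. Cutting $P$ along $\gamma_P$ lowers its Euler genus by $2$. By Lemma \ref{lem:cover}, the number of choices for $X$ is at least
\[
(d!)^{G(P)-5}=n^{d(G(P)-5)-o(n)}.
\]

Suppose next that some colour is long, and put $d'=d/(5M)$. The Riemann--Hurwitz formula gives $G(W)-2\ge5M(G(P)-2)$. The number of choices for $X$ is at least
\[
(d'!)^{G(W)-3}\ge n^{d(G(P)-3)-o(n)}.
\]

\subsection{Recovering the covering}

Fix $Z$ and a labelling of its $2n$ flags.

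In Section \ref{sec:short}, gluing the boundaries of $X$ back to each other gives a closed covering $\overline X\to P$, which determines $X$. The hypermap $Z$ contains all the triangles of $\overline X$, with the same gluings, except for the $O(1)$ triangles that meet the two lifts of $\gamma_P$ of degree $s$. To recover $\overline X\to P$, specify for each flag of $Z$ whether it is one of these common triangles and, if so, its image in $P$. Then specify the missing triangles and their gluings. There are $e^{O(n)}$ possibilities.

In Section \ref{sec:long}, every flag of $X$ is a flag of $Z$, and only pairs that meet a port have been changed. The ports of $X$ contain at most $2d$ flags. To recover $X\to W$, specify which flags belong to $X$, their images in $W$, which of them lie in ports, and the three original partners of each flag in a port. There are at most $e^{O(n)}(2n)^{6d}$ possibilities.

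In both cases, the number of non-isomorphic hypermaps $Z$ is at least $n^{d(G(P)-9)-o(n)}$. By \eqref{eq:n} and \eqref{eq:genus}, this exceeds $n^{(g-\delta)n}$ for large $n$. This proves Theorem \ref{thm:seq}, and hence Theorem \ref{thm:main}. \qed

\section{On the range $G=o(n)$}

Our construction spends genus in two places. The absorbing covering has degree proportional to $n$ over a base of negative Euler characteristic, and the merging of ports creates handles and crosscaps. Reaching bounded genus would require planar versions of both steps.

Some condition on $G$ is needed in any case, since there are infinitely many exceptions on the projective plane \cite{BGMV}. The choice of surface also matters in low genus. For instance, no triangulation of the torus has one vertex of degree $5$, one of degree $7$ and all others of degree $6$ \cite{IKRSS}. It is natural to ask whether $N^\nu_{\la,\mu}>0$ for all types with $G\ge2$. A positive answer would contain the conjecture of \cite{BGMV} as the case $\mu=2^m$.

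\end{document}
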